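\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[a4paper,hmargin=29mm,top=25mm,bottom=26mm]{geometry}
\usepackage{hyperref}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newcommand{\K}{\mathcal K}\newcommand{\Zs}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\Dsk}{\overline{\mathbb D}}\newcommand{\eps}{\varepsilon}
\newcommand{\Cu}{\operatorname{Cu}}\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}\newcommand{\Her}{\operatorname{Her}}
\newcommand{\Tr}{\operatorname{Tr}}\newcommand{\tr}{\operatorname{tr}}
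\newcommand{\mvn}{\mathrm{MvN}}

\begin{document}
\title[Cancellation, near unperforation and subhomogeneity]
{Short proofs on cancellation, near unperforation and approximate
subhomogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the four main theorems of a recent paper of Liu
and Zhang. An ASH algebra of real rank zero without cancellation is
obtained from point evaluations, a $2\times2$ matrix and a winding number.
A $\mathcal Z$-stable algebra of real rank zero which fails near
unperforation, and is strongly quasidiagonal without being locally
subhomogeneous, is written down as the fixed-point algebra of a symmetry.
Near unperforation for separable, locally subhomogeneous,
$\mathcal Z$-stable algebras is deduced from comparison by traces by
averaging a spectral cut. The arguments use no classification theorem,
universal coefficient theorem or recursive subhomogeneous decomposition.
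\end{abstract}

\maketitle

\section{Introduction}

The index map of an extension measures the failure of unitaries to lift,
and it has a strong influence on the projections of the middle algebra.
Lin and R{\o}rdam showed that it is the obstruction to stable rank one
when the ideal and quotient have stable rank one \cite{LR}. Spielberg
showed that a nonzero index is nevertheless compatible with stable
finiteness \cite{Sp}. Recently, Liu and Zhang \cite{LZ} studied how such
an index interacts with approximation by subhomogeneous algebras. Their
main results are Theorems~\ref{thm:A}--\ref{thm:D} below. Our purpose is
to prove all four by simpler means, without using any result of \cite{LZ}.

\begin{mainthm}\label{thm:A}
Cancellation of projections fails in some unital, \(\Zs\)-stable
inductive limit of \(2\)-NCCW complexes which has real rank zero.
\end{mainthm}

The proof in \cite{LZ} uses connecting maps of increasing degree and
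identifies the ideal and quotient of the limit through the classification
theorems of Elliott and Elliott--Gong. We keep the first building block
of \cite{LZ} and its partial isometry, but our connecting maps only add
point evaluations, as in Goodearl's construction \cite{Goo}. Real rank
zero is then checked from the definition, and a determinant detects the
failure of cancellation. The idea that point evaluations supply a zero
summand, which gives room to make a self-adjoint element invertible, is
familiar from Goodearl algebras; see \cite[Lemma~3.2 and Section~5]{AGL}
for a recent use.

Antoine, Perera and Thiel conjectured that \(\Zs\)-stability forces the
Cuntz semigroup to be nearly unperforated
\cite[Conjecture~5.6.18]{APT}. The next theorem refutes this.

\begin{mainthm}\label{thm:B}
There are a separable, unital, nuclear, stably finite, \(\Zs\)-stable
\(C^*\)-algebra \(\widetilde E\) of real rank zero and projections
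\(p,q\in\widetilde E\) such that
\[
 p\not\precsim_{\mvn}q,\qquad
 p^{\oplus n}\precsim_{\mvn}q^{\oplus n}\quad(n\ge2).
\]
In particular, \(\Cu(\widetilde E)\) is not nearly unperforated.
\end{mainthm}

\begin{mainthm}\label{thm:C}
The algebra in Theorem~\ref{thm:B} can be chosen to be strongly
quasidiagonal and not locally subhomogeneous.
\end{mainthm}

The obstruction we use is that of \cite{LZ}: an index class on which two
traces have opposite signs. In \cite{LZ}, the extension comes from the
universal coefficient theorem for unital Ext-groups, the comparisons from
stable weak cancellation, and quasidiagonality from a theorem of Brown
and Dadarlat \cite{NBD}. We define \(\widetilde E\) as the fixed-point
algebra of a symmetry of a quasidiagonal algebra. It is therefore
quasidiagonal and stably finite from the outset, and all the comparisons
follow from a single relation \(t+2[e]=t+3[f]\) between projections.
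The closest earlier construction is Eckhardt's \cite{Eck}, which couples
two opposite unilateral shifts over a simple AF algebra and has quotient
\(C(\T)\). Product symmetries of UHF algebras were studied in \cite{FM},
and enlarging the ideal so that the index vanishes is the method of
\cite{Sp,NBD}.

\begin{mainthm}\label{thm:D}
If a separable \(\Zs\)-stable \(C^*\)-algebra \(A\) is locally
subhomogeneous, then \(\Cu(A)\) is nearly unperforated.
\end{mainthm}

As in \cite{LZ}, we pass to a subhomogeneous algebra and divide its
irreducible representations according to whether the two given elements
have equal rank. The proof in \cite{LZ} then runs two inductions over
recursive subhomogeneous decompositions, using cancellation and extension
theorems of Phillips and Robert--Tikuisis which depend on covering
dimension. We treat the equal-rank part by an explicit homotopy, adapted
from Jiang \cite{Jiang}. The new step is Lemma~\ref{lem:lift}: we lift the
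comparison from the quotient, cut the lift at a level which is uniformly
distributed in \(\Zs\), and count eigenvalues. The remainders are compared
by the standard theorems of R{\o}rdam and Haagerup.

Section~\ref{sec:prelim} lists the published results that we use.
Theorem~\ref{thm:A} is proved in Section~\ref{sec:disk},
Theorem~\ref{thm:B} in Section~\ref{sec:traces}, and
Theorems~\ref{thm:C} and~\ref{thm:D} in Section~\ref{sec:local}. The paper
\cite{LZ} also computes and matches the six-term sequences of its two
examples. The four theorems do not require this, and we do not do it for
ours.

\section{Preliminaries}\label{sec:prelim}

Tensor products are minimal. We write \(\K\) for the compact operators,
\(\Tr\) and \(\tr\) for unnormalized and normalized traces, and
\(\Her(b)\) for the hereditary subalgebra generated by \(b\ge0\).
Murray--von Neumann equivalence and subequivalence are denoted by
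\(\sim_{\mvn}\) and \(\precsim_{\mvn}\), and \(V(A)\) is the monoid of
equivalence classes of projections over \(A\). Cancellation of projections
means that \(V(A)\) is cancellative. A unital algebra has real rank zero
if the invertible self-adjoint elements are dense in its self-adjoint part.

\begin{definition}
For positive elements, \(a\precsim b\) means that \(a\) is a limit of
elements \(x^*bx\), and \(a\sim b\) means \(a\precsim b\precsim a\). The
classes of positive elements of \(A\otimes\K\) form the ordered monoid
\(\Cu(A)\). It is \emph{nearly unperforated} if \(x\le y\) whenever
\(nx\le ny\) for all large \(n\).
\end{definition}

On projections, \(\precsim\) agrees with \(\precsim_{\mvn}\). We use the
following rules freely \cite[Section~2]{Ror92}. One has \(x^*x\sim xx^*\)
and \(a+b\precsim a\oplus b\), with equivalence when \(ab=0\). If
\(a\in\Her(b)_+\), then \(a\precsim b\). If \(\|a-b\|<\eps\), then
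\((a-\eps)_+\precsim b\). Finally, \(a\precsim b\) if and only if for each
\(\eps>0\) there are \(\delta>0\) and \(r\) such that
\begin{equation}\label{eq:rordam}
 (a-\eps)_+=r^*(b-\delta)_+r.
\end{equation}

\begin{definition}
An algebra is \emph{subhomogeneous} if its irreducible representations
have bounded finite dimension. It is \emph{locally subhomogeneous} if each
finite subset lies arbitrarily close to a subhomogeneous subalgebra.
\end{definition}

For an extension \(0\to I\to A\xrightarrow{\pi}B\to0\) with \(A\) unital,
the index map \(\delta_1\colon K_1(B)\to K_0(I)\) satisfies
\begin{equation}\label{eq:index}
 \delta_1[\pi(v)]=[1-v^*v]-[1-vv^*]
\end{equation}
whenever \(v\in A\) is a partial isometry and \(\pi(v)\) is unitary
\cite{Bla}.

\begin{proposition}[{\cite[Proposition~4]{LR}}]\label{prop:rr}
If \(I\) and \(A/I\) have real rank zero and \(K_1(I)=0\), then \(A\) has
real rank zero.
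\end{proposition}

The Jiang--Su algebra \(\Zs\) is simple, unital and nuclear, has a unique
tracial state \(\tau_{\Zs}\), and satisfies \(\Zs\otimes\Zs\cong\Zs\)
\cite{JS}. We call \(A\) \emph{\(\Zs\)-stable} when
\(A\otimes\Zs\cong A\). Put
\[
 I_{8,9}=\{f\in C([0,1],M_8\otimes M_9):
          f(0)\in M_8\otimes1,\ f(1)\in1\otimes M_9\}.
\]

\begin{proposition}\label{prop:Z}
The following statements hold.

{\rm(i)} The algebra \(I_{8,9}\) embeds unitally in \(\Zs\). So does
\(C([1,2])\), in such a way that \(\tau_{\Zs}\) restricts to the Lebesgue
integral \cite[Theorem~2.1]{Ror04}.

{\rm(ii)} Simple, unital, infinite-dimensional AF algebras are
\(\Zs\)-stable \cite[Theorem~5]{JS}. For separable algebras,
\(\Zs\)-stability is preserved by hereditary subalgebras, stable
isomorphism and extensions
\cite[Corollaries~3.1 and~3.2, Theorem~4.3]{TW}.

{\rm(iii)} If \(A\) is separable and \(\Zs\)-stable, then
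\(a\mapsto a\otimes1\) is approximately unitarily equivalent to an
isomorphism \(A\to A\otimes\Zs\) \cite[Theorem~2.2]{TW}. In particular,
\(a\otimes1\precsim b\otimes1\) implies \(a\precsim b\).
\end{proposition}

For a bounded trace \(\tau\) on \(B\) and \(a\in M_k(B)_+\), let
\(d_\tau(a)=\lim_n(\tau\otimes\Tr)(a^{1/n})\). The next statement is
R{\o}rdam's almost unperforation theorem \cite[Theorem~4.5]{Ror04},
expressed through quasitraces
\cite[Theorem~4.4 and Proposition~6.2]{ERS}, which are traces in the
nuclear case (\cite{Haa} and \cite[Remark~2.29]{BK}).

\begin{proposition}\label{prop:comparison}
Let \(B\) be separable, nuclear and \(\Zs\)-stable, with a strictly
positive element \(b\). Let \(a\in M_k(B)_+\) and \(\gamma<1\). If
\(d_\tau(a)\le\gamma\) for every tracial state \(\tau\) of \(B\), then
\(a\precsim b\).
\end{proposition}

\section{A disk construction}\label{sec:disk}

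The connecting maps in this section leave a given function untouched and
place constant matrices beside it. The constants produce real rank zero,
and they do not change winding numbers.

\begin{example}\label{ex:disk}
For \(r,s\ge1\), let \(E(r,s)\) consist of the functions
\(f\in C(\Dsk,M_{r+s})\) on the closed disk whose boundary values have the
form
\[
 f(\xi)=\diag(a_f,h_f(\xi))\quad(\xi\in\T),\qquad
 a_f\in M_r,\quad h_f\in C(\T,M_s).
\]
It is obtained by attaching \(C(\Dsk,M_{r+s})\) to the \(1\)-NCCW complex
\(M_r\oplus C(\T,M_s)\), so it is a \(2\)-NCCW complex \cite{ELP}.
Reordering the basis identifies \(M_k(E(r,s))\) with \(E(kr,ks)\).

Given constant matrices \(b\in M_k\) and \(c\in M_l\), with \(k,l\ge0\),
write
\[
 [f;b;c]\in E(r+k,s+l)
\]
for \(f\oplus b\oplus c\), with the basis ordered so that the boundary
value is \(\diag(a_f\oplus b,\,h_f\oplus c)\).

Choose dense sequences \((x_n)\) in \(\Dsk\) and \((\zeta_n)\) in \(\T\).
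Each visits every nonempty open set infinitely often. Put \(r_1=s_1=1\),
\(r_{n+1}=2r_n+s_n\), \(s_{n+1}=2s_n\) and \(E_n=E(r_n,s_n)\). Let
\(E_\infty\) be the limit of the unital embeddings
\[
 E_n\longrightarrow E_{n+1},\qquad f\longmapsto[f;f(x_n);h_f(\zeta_n)].
\]
By induction, the image of \(f\in E_n\) in \(E_m\) has the form
\([f;b_m;c_m]\), where, up to permutations of the basis, \(b_m\) contains
\(\bigoplus_{j=n}^{m-1}f(x_j)\) and \(c_m\) contains
\(\bigoplus_{j=n}^{m-1}h_f(\zeta_j)\) as direct summands.
\end{example}

\begin{lemma}\label{lem:zero}
Let \(f\in E(r,s)\) be self-adjoint. Put \((k,l)=(r+s,0)\) if \(h_f\) is
invertible, and \((k,l)=(r,s)\) otherwise. Then \([f;0_k;0_l]\) is a limit
of invertible self-adjoint elements of \(E(r+k,s+l)\).
\end{lemma}
\begin{proof}
For every \(\eps>0\), the function
\[
 g_\eps=\begin{pmatrix}f&\eps\\ \eps&0\end{pmatrix}
\]
is self-adjoint, invertible and within \(\eps\) of \(f\oplus0\). It lies
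in \(M_2(E(r,s))=E(2r,2s)\), which settles the second case.

Suppose that \(h=h_f\) is invertible. We alter \(g_\eps\) near the
boundary. After a small radial reparametrization, we may assume that
\(f(\rho\xi)=f(\xi)\) for \(\rho_0\le\rho\le1\) and \(\xi\in\T\), where
\(\rho_0<1\). On this annulus, \(g_\eps\) is the direct sum of
\[
 \begin{pmatrix}a_f&\eps\\ \eps&0\end{pmatrix}
 \qquad\text{and}\qquad
 \begin{pmatrix}h&\eps\\ \eps&0\end{pmatrix}.
\]
Complex Grassmannians are simply connected. Hence there is a homotopy
\((\sigma_t)_{0\le t\le1}\) of loops of self-adjoint unitaries from
\(\sigma_0=h|h|^{-1}\) to a constant loop. As \(\rho\) runs from
\(\rho_0\) to \(1\), keep the first summand, and let the second follow
successively the paths
\[
 \begin{pmatrix}h&(1-t)\eps\\ (1-t)\eps&-t\eps\sigma_0\end{pmatrix},
 \qquad
 \begin{pmatrix}h&0\\0&-\eps\sigma_t\end{pmatrix}
 \qquad(0\le t\le1).
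\]
Both consist of invertibles: in the first, the entries commute and the
determinant \(-t\eps|h|-(1-t)^2\eps^2\) is invertible. The altered function
is self-adjoint, invertible and within \(\eps\) of \(f\oplus0\). On \(\T\)
it is the direct sum of \(h\) and a constant, so it lies in \(E(2r+s,s)\).
\end{proof}

\begin{proposition}\label{prop:rrzero}
The algebra \(E_\infty\) has real rank zero.
\end{proposition}
\begin{proof}
Let \(f\in E_n\) be self-adjoint and not invertible, let \(\eps>0\), and
take \(k,l\) from Lemma~\ref{lem:zero}. Infinitely many \(f(x_j)\) have an
eigenvalue in \((-\eps,\eps)\). If \(l>0\), the same is true of infinitely
many \(h_f(\zeta_j)\). Thus, for large \(m\), the matrices \(b_m\) and
\(c_m\) have at least \(k\) and \(l\) such eigenvalues, respectively. After
conjugation by a constant unitary of \(E_m\), the image of \(f\) is then
within \(\eps\) of
\[
 \bigl[[f;0_k;0_l];b;c\bigr]
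\]
for some invertible self-adjoint matrices \(b,c\). By
Lemma~\ref{lem:zero}, this element is a limit of invertible self-adjoint
elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let \(E=E_\infty\otimes M_{2^\infty}\). It is the unital limit of the
\(2\)-NCCW complexes \(E_n\otimes M_{2^n}\), and it is \(\Zs\)-stable
because \(M_{2^\infty}\) is. It has real rank zero, since that property
passes to matrix algebras and inductive limits.

Following \cite{LZ}, consider the partial isometry
\[
 v(\lambda)=\begin{pmatrix}0&\sqrt{1-|\lambda|^2}\\0&\lambda\end{pmatrix}
\]
in \(E_1\subset E\). If \(E\) had cancellation, then \(1-v^*v\) and
\(1-vv^*\) would be equivalent in \(E\), and hence in some stage
\(E_n\otimes M_k=E(kr_n,ks_n)\). Choose \(w\) in that stage with
\(w^*w=1-v^*v\) and \(ww^*=1-vv^*\), so that \(v+w\) is unitary. At that
stage, \(h_v(\xi)=(\xi\oplus c)\otimes1_k\) for a constant unitary \(c\).
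Hence \(h_w=0\), and \(\det(v+w)\) is a constant multiple of \(\xi^k\) on
\(\T\). Such a function has no nowhere vanishing extension to \(\Dsk\),
which is a contradiction.
\end{proof}

\section{An ideal with two traces}\label{sec:traces}

Let \(U\) be the forward bilateral shift on \(\ell^2(\Z)\). Let \(D\) be
the \(C^*\)-algebra generated by \(U\) and the diagonal operators whose
period is a power of two. This is the Bunce--Deddens algebra of type
\(2^\infty\), the crossed product of the dyadic odometer. It is a simple
unital AT algebra of real rank zero, and \(K_1(D)\) is generated by
\([U]\); see \cite[Chapters~V and~VIII]{Dav} and \cite[10.11.4]{Bla}. In
particular, \(D\) is finite and \(D\cap\K=0\). It is also \(\Zs\)-stable
\cite[Corollary~3.1]{TWASH}.

\begin{example}\label{ex:fixed}
Let \(P_j\) be the rank-one projection onto the \(j\)-th coordinate, and
put
\[
 F=\sum_{j\ge0}P_j-\sum_{j<0}P_j.
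\]
Since \(FUF=U-2UP_{-1}\), we have \(FdF-d\in\K\) for all \(d\in D\).
Consider the UHF algebra and the commuting self-adjoint unitaries
\[
 M=M_6\otimes\bigotimes_{k\ge2}M_{2k^2},\qquad
 u_k=\diag(-1,1,\ldots,1)\in M_{2k^2}\subset M.
\]
The sizes are chosen so that
\begin{equation}\label{eq:product}
 \prod_{k\ge2}\tr(u_k)=\prod_{k\ge2}(1-k^{-2})=\frac12.
\end{equation}
Put \(S_n=F\otimes u_2\cdots u_n\) for \(n\ge2\). The pointwise limit
\(\alpha=\lim_n\operatorname{Ad}S_n\) is an automorphism of order two of
\(D\otimes1+\K\otimes M\). Define the fixed-point algebras
\[
 \widetilde E=(D\otimes1+\K\otimes M)^\alpha,\qquad
 J=(\K\otimes M)^\alpha.
\]
Each \(d\in D\) has the invariant lift \(\frac12(d+FdF)\otimes1\), so there
is a unital extension
\[
 0\longrightarrow J\longrightarrow\widetilde E
   \xrightarrow{\ \pi\ }D\longrightarrow0.
\]
The lift of \(U\) is the partial isometry \(T=U(1-P_{-1})\otimes1\), with
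\begin{equation}\label{eq:defects}
 1-T^*T=P_{-1}\otimes1,\qquad 1-TT^*=P_0\otimes1.
\end{equation}
\end{example}

\begin{proposition}\label{prop:structure}
The ideal \(J\) is a simple AF algebra without minimal projections, and it
is the only nontrivial ideal of \(\widetilde E\). The algebra
\(\widetilde E\) is separable, nuclear and \(\Zs\)-stable, and has real
rank zero.
\end{proposition}
\begin{proof}
Let \(J_n\) be the commutant of \(S_n\) in the matrix algebra
\[
 \mathcal B(\ell^2\{-n,\ldots,n\})\otimes M_6\otimes M_8\otimes\cdots
 \otimes M_{2n^2}.
\]
These algebras increase, and averaging over \(\alpha\) shows that their
union is dense in \(J\). Each \(J_n\) is a sum of two matrix algebras, one
for each eigenvalue of \(S_n\). The two spectral projections of
\(u_{n+1}\) cut a minimal projection of \(J_n\) into two nonzero pieces,
one in each summand of \(J_{n+1}\). Hence \(J\) is simple and has no
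minimal projections. It is essential in \(\widetilde E\), since it
contains every \(P_j\otimes1\). As \(D\) is simple, there are no other
nontrivial ideals.

Separability and nuclearity pass to extensions, and
Proposition~\ref{prop:rr} gives real rank zero. The ideal \(J\) is stably
isomorphic to each of its nonzero unital corners, so
Proposition~\ref{prop:Z}(ii) shows that \(J\), and then \(\widetilde E\),
is \(\Zs\)-stable.
\end{proof}

\begin{proposition}\label{prop:traces}
There are densely defined lower semicontinuous traces \(\tau_+,\tau_-\) on
\(J\) such that \(\tau=(\tau_+,\tau_-)\) satisfies
\[
 \tau(P_0\otimes g)=(3l,l),\qquad \tau(P_{-1}\otimes g)=(l,3l)
\]
for every projection \(g\in M_6\) of rank \(l\). Moreover,
\(\tau_*(\delta_1(K_1(D)))=\Z(-12,12)\).
\end{proposition}
\begin{proof}
For \(x\in J_n\), put
\[
 \tau_\pm(x)=12\lim_{m\to\infty}(\Tr\otimes\tr)\bigl((1\pm S_m)x\bigr).
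\]
The limit exists, because
\((\Tr\otimes\tr)(S_mx)=(\Tr\otimes\tr)(S_nx)\prod_{n<k\le m}\tr(u_k)\).
For \(m\ge n\), the element \(1\pm S_m\) is positive and commutes with
\(J_n\). We therefore have compatible positive traces on the algebras
\(J_n\), and these extend to densely defined lower semicontinuous traces
on the AF algebra \(J\). The stated values follow from
\eqref{eq:product}. By \eqref{eq:index} and \eqref{eq:defects}, the
generator \([U]\) is sent to \((6,18)-(18,6)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Stable finiteness will follow from Proposition~\ref{prop:sqd}, and the
other properties of \(\widetilde E\) are in
Proposition~\ref{prop:structure}. Choose projections \(g_2,g_3\in M_6\) of
ranks two and three, and put
\[
 e=P_{-1}\otimes g_3,\qquad f=P_0\otimes g_2,\qquad p=1-e,\qquad q=1-f.
\]
Let \(t=[T^*T]=[TT^*]\) in \(V(\widetilde E)\). Since
\(P_j\otimes M_6\subset\widetilde E\), equation \eqref{eq:defects} gives
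\[
 t+2[e]=[1]=t+3[f],\qquad [p]=t+[e],\qquad [q]=t+2[f].
\]
Consequently,
\begin{align*}
 2[p]&=2t+2[e]=2t+3[f]\le2[q],\\
 3[p]&\le3t+4[e]=3t+6[f]=3[q].
\end{align*}
Adding these inequalities gives \(n[p]\le n[q]\) for all \(n\ge2\).

Suppose that \(v^*v=p\) and \(vv^*\le q\). Then \(\pi(v)\) is an isometry
in the finite algebra \(D\), so it is unitary and the projection
\(g=q-vv^*\) lies in \(J\). By \eqref{eq:index}, we have
\(\delta_1[\pi(v)]=[e]-[f]-[g]\). Since \(\tau(e)=(3,9)\) and
\(\tau(f)=(6,2)\), Proposition~\ref{prop:traces} gives
\[
 \tau(g)=(12k-3,\ 7-12k)\qquad\text{for some }k\in\Z.
\]
No integer makes both coordinates nonnegative. Hence
\(p\not\precsim_{\mvn}q\).
\end{proof}

\section{Quasidiagonality and subhomogeneous approximation}
\label{sec:local}

\begin{definition}[\cite{BrownQD}]
A representation on a separable Hilbert space is \emph{quasidiagonal} if
some sequence of finite-rank projections increases strongly to \(1\) and
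asymptotically commutes in norm with each operator in its image. A
separable algebra is \emph{quasidiagonal} if it has a faithful
representation of this kind. It is \emph{strongly quasidiagonal} if all
its representations on separable Hilbert spaces are of this kind.
\end{definition}

AT algebras and UHF algebras are quasidiagonal. Quasidiagonality passes to
subalgebras and minimal tensor products, and it implies stable finiteness.
By Voiculescu's theorem, a faithful representation of a separable
quasidiagonal algebra is quasidiagonal if its image contains no nonzero
compact operator. See \cite{BrownQD}, in particular Theorem~3.11 and
Proposition~3.19.

\begin{proposition}\label{prop:sqd}
The algebra \(\widetilde E\) is strongly quasidiagonal, and hence stably
finite.
\end{proposition}
\begin{proof}
By Voiculescu's theorem, the given representation of \(D\) is
quasidiagonal. The same projections show that \(D+\K\) is quasidiagonal.
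Hence so is \(\widetilde E\subset(D+\K)\otimes M\).

We conclude as in \cite[Lemma~2.10]{Eck}. By
Proposition~\ref{prop:structure}, a nonzero representation of
\(\widetilde E\) amounts to a faithful representation of \(\widetilde E\)
or of \(D\). If its image contained a nonzero compact operator, then \(J\)
or \(D\), respectively, would be represented faithfully by compact
operators. This is impossible, since \(J\) has no minimal projections and
\(D\) is unital and infinite-dimensional. So Voiculescu's theorem applies.
\end{proof}

Theorem~\ref{thm:C} now follows from Theorems~\ref{thm:B}
and~\ref{thm:D}. Here is a direct proof, based on the trace obstruction of
\cite[Section~5]{LZ}; compare \cite[Lemma~2.13]{Eck}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that \(\widetilde E\) is locally subhomogeneous. Choose a
subhomogeneous subalgebra \(S\), containing \(1\) and an element \(y\) very
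close to \(T\). Put \(v=y\,k(y^*y)\), where \(k(s)=0\) near \(0\) and
\(k(s)=s^{-1/2}\) near \(1\). Then \(v\in S\) is a partial isometry close
to \(T\). Its defects \(e'=1-v^*v\) and \(f'=1-vv^*\) are therefore
equivalent to those of \(T\). So they lie in \(J\), with
\(\tau_+(e')=6\) and \(\tau_+(f')=18\).

Let \(C\) be the corner of \(M_2(S)\) with unit \(e'\oplus f'\). The
projections \(e'\) and \(f'\) have equal rank in each irreducible
representation of \(S\), because it is finite-dimensional. The extremal
tracial states of \(C\) come from these representations, so they agree on
\(e'\oplus0\) and \(0\oplus f'\). By the Krein--Milman theorem, so do all
bounded traces on \(C\). The restriction of \(\tau_+\otimes\Tr\) does not,
which is a contradiction.
\end{proof}

We turn to Theorem~\ref{thm:D}. The first lemma handles equal ranks. It is
an explicit case of the method used by Jiang to cancel full projections
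\cite[Theorem~1 and Definition~2.3]{Jiang}.

\begin{lemma}\label{lem:drop}
Let \(p,q\) be projections in a \(C^*\)-algebra \(B\) with
\(p^{\oplus j}\sim_{\mvn}q^{\oplus j}\) for \(j=2,3\). Then
\(p\otimes1\sim_{\mvn}q\otimes1\) in \(B\otimes I_{8,9}\).
\end{lemma}
\begin{proof}
Let \(X_n=\{z\in M_n(B):z^*z=p^{\oplus n},\ zz^*=q^{\oplus n}\}\), and
choose \(v\in X_2\) and \(w\in X_3\). Then
\(u=(v^{\oplus3})^*w^{\oplus2}\) is a unitary of \(M_6(pBp)\). Put
\[
 x=v^{\oplus4}(u^4\oplus p^{\oplus2})\in X_8,\qquad
 y=w^{\oplus3}(u^3\oplus p^{\oplus3})\in X_9.
\]
A path in \(X_{72}\) from \(x\otimes1_9\) to \(1_8\otimes y\) is the
required partial isometry. Conjugation by scalar unitaries preserves each
path component of \(X_{72}\), so it suffices to join \(x^{\oplus9}\) to
\(y^{\oplus8}\). Left multiplication by \((v^{\oplus36})^*\) identifies
\(X_{72}\) with the unitary group of \(M_{72}(pBp)\), and sends these two
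elements to
\[
 (u^4\oplus p^{\oplus2})^{\oplus9}\qquad\text{and}\qquad
 u^{\oplus12}(u^3\oplus p^{\oplus3})^{\oplus8}.
\]
Permutations and the rotation homotopy from \(a\oplus b\) to
\(ab\oplus1\) join both to \(u^{36}\oplus p^{\oplus66}\), because
\(4\cdot9=36=12+3\cdot8\).
\end{proof}

In the next three statements, \(R\) is a separable subhomogeneous algebra
and \(\rho\) ranges over its irreducible representations. Let \(d_\rho\)
be the dimension function of the trace
\((\Tr\circ\rho)\otimes\tau_{\Zs}\) on \(R\otimes\Zs\).
Proposition~\ref{prop:Z}(i) gives an inclusion
\(C([1,2],R)\subset R\otimes\Zs\), under which \(a\otimes1\) is the
constant function \(a\) and
\begin{equation}\label{eq:average}
 d_\rho(x)=\int_1^2\rank\rho(x(t))\,dt\qquad(x\in C([1,2],R)_+).
\end{equation}

\begin{lemma}\label{lem:rank}
Let \(x,y\in(R\otimes\Zs)_+\) and \(0<\gamma<1\). If
\(d_\rho(x)\le\gamma\,d_\rho(y)\) for all \(\rho\), then \(x\precsim y\).
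\end{lemma}
\begin{proof}
The primitive quotients of \(R\otimes\Zs\) are the simple algebras
\(\rho(R)\otimes\Zs\), and \(x\) vanishes in each one in which \(y\) does.
So \(x\) lies in the ideal generated by \(y\). Given \(\eps>0\), we
therefore have \((x-\eps/2)_+\precsim y^{\oplus k}\) for some \(k\). By
\eqref{eq:rordam}, \((x-\eps)_+\sim x_0\) for some \(x_0\in M_k(B)_+\),
where \(B=\Her(y)\).

Consider the compact convex set of positive traces on \(B\) of norm at
most one. A nonzero extreme point \(\sigma\) is a factorial tracial state.
As \(B\) is separable, \(\sigma\) factors through a primitive quotient of
\(B\). That quotient is a full hereditary subalgebra of some
\(\rho(R)\otimes\Zs\), so it has just one tracial state. Hence
\(d_\sigma(x_0)=d_\rho(x_0)/d_\rho(y)\le\gamma\). The function
\(\sigma\mapsto d_\sigma(x_0)\) is affine and lower semicontinuous, so the
Krein--Milman theorem extends this bound to all tracial states.
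Proposition~\ref{prop:comparison} gives \((x-\eps)_+\sim x_0\precsim y\).
\end{proof}

\begin{lemma}\label{lem:lift}
Let \(L\) be an ideal of \(R\), and let \(a,b\in R_+\) have images
\(\bar a\precsim\bar b\) in \(R/L\). Suppose that
\(\rank\rho(a)<\rank\rho(b)\) whenever \(\rho(L)\ne0\). Then
\(a\otimes1\precsim b\otimes1\) in \(R\otimes\Zs\).
\end{lemma}
\begin{proof}
Fix \(\eps>0\) and put \(a_\eps=(a-\eps)_+\). By \eqref{eq:rordam}, there
are \(r\in R\) and \(\delta>0\) with
\((\bar a-\eps/2)_+=\bar r^*(\bar b-\delta)_+\bar r\). Choose a continuous
function \(k\ge0\) with \(k(0)=0\) and \((s-\eps/2)k(s)^2=3\) for
\(s\ge\eps\). Then \(w=(b-\delta)_+^{1/2}\,r\,k(a)\) satisfies
\begin{equation}\label{eq:w}
 w^*w\in\Her(a),\qquad ww^*\in\Her(b),\qquad
 \bar w^*\bar w\,\bar a_\eps=3\bar a_\eps.
\end{equation}
Let \(N\ge1\) bound the dimensions of the representations \(\rho\), and
put \(\theta=1/(2N)\). Using functional calculus in the unitization,
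define four positive elements of \(C([1,2],R)\) by
\begin{align*}
 c(t)&=(w^*w-t)_+,&
 x(t)&=(t+\theta-w^*w)_+\,a_\eps\,(t+\theta-w^*w)_+,\\
 c'(t)&=(ww^*-t)_+,&
 y(t)&=(t-ww^*)_+\,b\,(t-ww^*)_+.
\end{align*}
We claim that
\begin{equation}\label{eq:cut}
 a_\eps\otimes1\precsim c\oplus x,\qquad c\sim c',\qquad
 c'\oplus y\precsim b\otimes1.
\end{equation}
For the first relation, \(m(t)=c(t)+(t+\theta-w^*w)_+\ge\theta\) is
invertible, so
\(a_\eps\sim ma_\eps m\le2ca_\eps c+2x\). For the second, put
\(z(t)=w\,\varphi_t(w^*w)\), where \(\varphi_t(s)=(1-t/s)_+^{1/2}\) and
\(\varphi_t(0)=0\); then \(z^*z=c\) and \(zz^*=c'\). The third holds
because \(c'\) and \(y\) are orthogonal elements of \(\Her(b\otimes1)\).

It remains to show that \(x\precsim y\). If \(\rho(L)=0\), then
\(\rho(x(t))=0\) by \eqref{eq:w}, since \(t+\theta<3\). Suppose that
\(\rho(L)\ne0\). For \(t>0\), let \(\nu(t)\) count, with multiplicity, the
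eigenvalues of \(\rho(w^*w)\) in \([t,\infty)\). The count is the same for
\(\rho(ww^*)\). These two matrices are supported on the ranges of
\(\rho(a)\) and \(\rho(b)\), respectively, so
\[
 \rank\rho(x(t))\le\rank\rho(a)-\nu(t+\theta),\qquad
 \rank\rho(y(t))=\rank\rho(b)-\nu(t).
\]
Each eigenvalue contributes to \(\nu(t)-\nu(t+\theta)\) only for \(t\) in
an interval of length \(\theta\). By \eqref{eq:average},
\[
 d_\rho(y)-d_\rho(x)
 \ge1-\int_1^2\bigl(\nu(t)-\nu(t+\theta)\bigr)\,dt
 \ge1-N\theta=N\theta\ge\theta\,d_\rho(y).
\]
Thus \(d_\rho(x)\le(1-\theta)d_\rho(y)\) for every \(\rho\), and
Lemma~\ref{lem:rank} gives \(x\precsim y\). By \eqref{eq:cut}, we obtain
\(a_\eps\otimes1\precsim b\otimes1\) for every \(\eps>0\).
\end{proof}

\begin{proposition}\label{prop:sub}
If \(a,b\in R_+\) satisfy \(a^{\oplus j}\precsim b^{\oplus j}\) for
\(j=2,3\), then \(a\otimes1\precsim b\otimes1\) in \(R\otimes\Zs\).
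\end{proposition}
\begin{proof}
Fix \(\eps>0\), put \(a_\eps=(a-\eps)_+\), and choose \(\delta>0\) with
\(a_\eps^{\oplus2}\precsim(b-\delta)_+^{\oplus2}\). For every \(\rho\),
both \(\rank\rho(a)\) and \(\rank\rho((b-\delta)_+)\) lie in the interval
\([\rank\rho(a_\eps),\rank\rho(b)]\). Put
\[
 Y=\{\rho:\rank\rho(a_\eps)=\rank\rho(b)\},\qquad
 L=\bigcap_{\rho\in Y}\ker\rho,
\]
with \(L=R\) if \(Y\) is empty.

For \(\rho\in Y\), the four ranks coincide. So \(\rho(a)\) has no
eigenvalue in \((0,\eps)\), and \(\rho(b)\) has none in \((0,\delta)\).
These representations separate the points of \(R/L\). Hence \(\bar a\) and
\(\bar b\) have the same spectral gaps, and they are Cuntz equivalent to
their support projections \(p,q\in R/L\). For \(j=2,3\), choose \(v_j\)
with \(v_j^*v_j=p^{\oplus j}\) and \(v_jv_j^*\le q^{\oplus j}\). The
projection \(q^{\oplus j}-v_jv_j^*\) has rank zero in every \(\rho\in Y\),
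so it is zero. Lemma~\ref{lem:drop} now gives
\[
 \bar a_\eps\otimes1\precsim p\otimes1\sim q\otimes1\sim\bar b\otimes1
 \qquad\text{in }(R/L)\otimes I_{8,9}.
\]

The algebra \(R\otimes I_{8,9}\) is subhomogeneous, and its irreducible
representations have the form \(\rho\otimes\rho'\). If such a
representation is nonzero on \(L\otimes I_{8,9}\), then \(\rho\notin Y\),
so it gives \(a_\eps\otimes1\) strictly smaller rank than \(b\otimes1\).
Lemma~\ref{lem:lift}, applied to this algebra and ideal, yields
\[
 a_\eps\otimes1\otimes1\precsim b\otimes1\otimes1
 \qquad\text{in }R\otimes I_{8,9}\otimes\Zs.
\]
Since \(I_{8,9}\otimes\Zs\) embeds unitally in \(\Zs\otimes\Zs\cong\Zs\),
and \(\eps\) was arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We may replace \(A\) by \(A\otimes\K\). Let \(a,b\in A_+\) satisfy
\(a^{\oplus j}\precsim b^{\oplus j}\) for \(j=2,3\). We first show that
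\(a\precsim b\). Given \(\eps>0\), choose \(\delta>0\) and
\(x_j\in M_j(A)\) with
\[
 \|x_j^*(b-\delta)_+^{\oplus j}x_j-a^{\oplus j}\|<\eps\qquad(j=2,3).
\]
There are a subhomogeneous subalgebra \(R\subset A\), elements
\(a',b'\in R_+\) and matrices \(x_j'\in M_j(R)\) which satisfy the same
inequalities, with \(\|a-a'\|<\eps\) and \(\|b-b'\|<\delta\). Put
\(a_0=(a'-\eps)_+\) and \(b_0=(b'-\delta)_+\). Then
\(a_0^{\oplus j}\precsim b_0^{\oplus j}\) over \(R\) for \(j=2,3\), so
Proposition~\ref{prop:sub} gives
\[
 (a-2\eps)_+\otimes1\precsim a_0\otimes1\precsim b_0\otimes1
 \precsim b\otimes1\qquad\text{in }A\otimes\Zs.
\]
Letting \(\eps\to0\) and using Proposition~\ref{prop:Z}(iii), we obtain
\(a\precsim b\).

Finally, let \(x,y\in\Cu(A)\) and \(k\ge1\), and suppose that
\(nx\le ny\) for all \(n>k\). The cases \(n=2k\) and \(n=3k\) give
\(kx\le ky\), by what we have just proved. Descending induction on \(k\)
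gives \(x\le y\), as in \cite[Proposition~5.6.3]{APT}.
\end{proof}

\section*{AI statement}
This paper was written by Claude, an AI system. It has not been refereed.

\begingroup\small
\begin{thebibliography}{99}

\bibitem{AGL}
Q.~An, G.~Gong and Z.~Liu, On the stable rank of simple \(C^*\)-algebras
of real rank zero, arXiv:2612.24204 (2026).

\bibitem{APT}
R.~Antoine, F.~Perera and H.~Thiel, Tensor products and regularity
properties of Cuntz semigroups, \emph{Mem. Amer. Math. Soc.} \textbf{251}
(2018), no.~1199.

\bibitem{Bla}
B.~Blackadar, \emph{\(K\)-Theory for Operator Algebras}, 2nd ed.,
Cambridge University Press, 1998.

\bibitem{BK}
E.~Blanchard and E.~Kirchberg, Non-simple purely infinite
\(C^*\)-algebras: the Hausdorff case, \emph{J. Funct. Anal.} \textbf{207}
(2004), 461--513.

\bibitem{BrownQD}
N.~P. Brown, On quasidiagonal \(C^*\)-algebras, in \emph{Operator Algebras
and Applications}, Adv. Stud. Pure Math., vol.~38, Math. Soc. Japan, 2004,
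pp.~19--64.

\bibitem{NBD}
N.~P. Brown and M.~Dadarlat, Extensions of quasidiagonal \(C^*\)-algebras
and \(K\)-theory, in \emph{Operator Algebras and Applications}, Adv. Stud.
Pure Math., vol.~38, Math. Soc. Japan, 2004, pp.~65--84.

\bibitem{Dav}
K.~R. Davidson, \emph{\(C^*\)-Algebras by Example}, Fields Inst. Monogr.,
vol.~6, Amer. Math. Soc., 1996.

\bibitem{Eck}
C.~Eckhardt, Strongly quasidiagonal \(C^*\)-algebras with nuclear
dimension one and infinite decomposition rank, arXiv:2611.14888 (2026).

\bibitem{ELP}
S.~Eilers, T.~A. Loring and G.~K. Pedersen, Stability of anticommutation
relations. An application of noncommutative CW complexes, \emph{J. Reine
Angew. Math.} \textbf{499} (1998), 101--143.

\bibitem{ERS}
G.~A. Elliott, L.~Robert and L.~Santiago, The cone of lower semicontinuous
traces on a \(C^*\)-algebra, \emph{Amer. J. Math.} \textbf{133} (2011),
969--1005.

\bibitem{FM}
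T.~Fack and O.~Mar\'echal, Sur la classification des sym\'etries des
\(C^*\)-alg\`ebres UHF, \emph{Canad. J. Math.} \textbf{31} (1979),
496--523.

\bibitem{Goo}
K.~R. Goodearl, Notes on a class of simple \(C^*\)-algebras with real rank
zero, \emph{Publ. Mat.} \textbf{36} (1992), 637--654.

\bibitem{Haa}
U.~Haagerup, Quasitraces on exact \(C^*\)-algebras are traces,
\emph{C.~R. Math. Acad. Sci. Soc. R. Can.} \textbf{36} (2014), 67--92.

\bibitem{Jiang}
X.~Jiang, Nonstable \(K\)-theory for \(\Zs\)-stable \(C^*\)-algebras,
arXiv:math/9707228 (1997).

\bibitem{JS}
X.~Jiang and H.~Su, On a simple unital projectionless \(C^*\)-algebra,
\emph{Amer. J. Math.} \textbf{121} (1999), 359--413.

\bibitem{LR}
H.~Lin and M.~R{\o}rdam, Extensions of inductive limits of circle
algebras, \emph{J. London Math. Soc.} (2) \textbf{51} (1995), 603--613.

\bibitem{LZ}
Z.~Liu and T.~Zhang, Approximate subhomogeneity in extensions of
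\(C^*\)-algebras of real rank zero, arXiv:2611.41783 (2026).

\bibitem{Ror92}
M.~R{\o}rdam, On the structure of simple \(C^*\)-algebras tensored with a
UHF-algebra, II, \emph{J. Funct. Anal.} \textbf{107} (1992), 255--269.

\bibitem{Ror04}
M.~R{\o}rdam, The stable and the real rank of \(\Zs\)-absorbing
\(C^*\)-algebras, \emph{Internat. J. Math.} \textbf{15} (2004),
1065--1084.

\bibitem{Sp}
J.~S. Spielberg, Embedding \(C^*\)-algebra extensions into AF algebras,
\emph{J. Funct. Anal.} \textbf{81} (1988), 325--344.

\bibitem{TW}
A.~S. Toms and W.~Winter, Strongly self-absorbing \(C^*\)-algebras,
\emph{Trans. Amer. Math. Soc.} \textbf{359} (2007), 3999--4029.

\bibitem{TWASH}
A.~S. Toms and W.~Winter, \(\Zs\)-stable ASH algebras, \emph{Canad. J.
Math.} \textbf{60} (2008), 703--720.

\end{thebibliography}
\endgroup
\end{document}
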